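\documentclass[11pt]{llncs}
\usepackage{fullpage,amsmath,amssymb}
\newcommand{\Ot}{\tilde O}
\newcommand{\bl}{\mathrm{bl}}
\newcommand{\Lm}{\mathsf{L}}
\newcommand{\Rm}{\mathsf{R}}

\begin{document}

\title{Faster Binary Jumbled Indexing\\ on Trees and Tree-Like Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A binary jumbled index of a graph with black and white nodes decides, given $(i,j)$, whether some connected subgraph has $i$ nodes of which $j$ are black. Gagie, Hermelin, Landau and Weimann built an $O(n)$-bit, constant-time index for trees in $O(n^2/\log^2 n)$ time, and later work implies $\Ot(n^{3/2})$. We construct such an index for every connected graph of treewidth $w$ in $2^{O(w)}\Ot(n^{3/2})$ time. For trees of diameter $h$ we construct it in $\Ot(nh)$ time, which breaks the exponent $3/2$ whenever $h\le n^{1/2-\varepsilon}$. For arbitrary trees we match the time for strings up to a constant factor, and we show how to report an entire occurrence using linear space. Finally, we index a string generated by a grammar of size $g$ in $O(gn/\log n)$ time. The exponent $3/2$ for uncompressed strings is not improved.
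\end{abstract}

\section{Introduction}

In \emph{jumbled pattern matching} we look for a part of a text that contains each letter a prescribed number of times, in any order. In the \emph{indexing} version the text is preprocessed so that many such queries can be answered quickly. Over a binary alphabet a query is a pair $(i,j)$, and it asks for a substring of length $i$ with $j$ ones.

Cicalese, Fici and Lipt\'ak~\cite{CFL} observed that it suffices to store the smallest and the largest feasible $j$ for each $i$. Moosa and Rahman~\cite{MR} computed these values in $O(n^2/\log^2 n)$ time. Chan and Lewenstein~\cite{CL} gave the first truly subquadratic algorithm, through the $(\min,+)$-convolution of bounded monotone sequences. The best bounds now are $\Ot(n^{3/2})$ with randomization, by Chi, Duan, Xie and Zhang~\cite{CDXZ}, and $n^{3/2+o(1)}$ without it, by Jin, Park, Saha and Xu~\cite{JPSX}.

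On trees and graphs, connected subgraphs take the place of substrings. The main theorem of Gagie, Hermelin, Landau and Weimann~\cite{GHLW} is an $O(n)$-bit index for trees with $O(1)$ query time and $O(n^2/\log^2 n)$ construction time. Hermelin et al.~\cite{HLRW} gave a black-box reduction from trees to strings, which loses a polynomial factor when the string algorithm is truly subquadratic. Cygan et al.~\cite{CMWW}, following Backurs et al.~\cite{BIS}, reduced the closely related tree sparsity problem to $(\max,+)$-convolution at the cost of a factor $O(\log^2 n)$. For weights in $\{0,1\}$ the sequences in their reduction are bounded and monotone. Hence $\Ot(n^{3/2})$ for trees is implicit in the literature, and we regard it as the bound to beat.

Less is known for the other structures studied in~\cite{GHLW}. For strings generated by a grammar of size $g$, that paper gives $O(g^{2/3}n^{4/3}/\log^{4/3}n)$ time. For graphs of treewidth $w$ it gives $w^{O(w)}n^{O(1)}$ time, once a tree decomposition is available. Kobayashi et al.~\cite{KKMSY} find a largest connected subgraph with equally many nodes of each color in $O(n^2)$ time for fixed $w$. We know of no earlier truly subquadratic bound for treewidth two or more.

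\paragraph{\bf Our results.}
We work in the word RAM with words of $\Omega(\log n)$ bits, and $\Ot$ hides factors polylogarithmic in $n$. Throughout, $M(n)$ is a time bound for indexing binary strings of length $n$. We assume that $M(2n)=O(M(n))$ and that $M(n)/n^{1+\gamma}$ is non-decreasing for some $\gamma>0$. We can take $M(n)$ to be either of the bounds of~\cite{CDXZ,JPSX}. Unless stated otherwise, every index has $O(n)$ bits and answers queries in $O(1)$ time.

\begin{itemize}
\item[$\bullet$] {\bf Trees:} We index a tree of diameter $h$ in $\Ot(nh)$ time. This is polynomially below $n^{3/2}$ for $h\le n^{1/2-\varepsilon}$, and it is nearly linear for balanced trees. We index an arbitrary tree in $O(M(n))$ time, without logarithmic overhead. With $O(n)$ words the index also returns a whole occurrence in $O(i\log n)$ time. This settles a question of~\cite{GHLW}; the exact index of~\cite{SPIRE} uses quadratic space.

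\item[$\bullet$] {\bf Grammars:} We index a string generated by a grammar of size $g$ in $O(gn/\log n)$ time. This improves the bound of~\cite{GHLW} by a factor $(n/(g\log n))^{1/3}$. It is polynomially below $n^{3/2}$ for $g\le n^{1/2-\varepsilon}$.

\item[$\bullet$] {\bf Bounded Treewidth Graphs:} Our most general result extends the main theorem of~\cite{GHLW} from trees to connected graphs of treewidth $w$, with construction time $2^{O(w)}\Ot(n^{3/2})$. The factor $2^{O(w)}$ is optimal under the Exponential Time Hypothesis (ETH). For fixed $w$, the exponent of $n$ can be lowered if and only if it can be lowered for strings.
\end{itemize}

\noindent Sections~\ref{sec:trees}, \ref{sec:grammars} and~\ref{sec:tw} treat the three settings in this order.

\section{Jumbled Indexing on Trees}\label{sec:trees}

A \emph{pattern} is a nonempty set of nodes that induces a connected subgraph. We write $\bl(S)$ for the number of black nodes in $S$. A query $(i,j)$ \emph{appears} if some pattern $S$ has $|S|=i$ and $\bl(S)=j$.

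\begin{theorem}\label{thm:trees}
Let $T$ be a tree with $n$ black or white nodes and diameter $h$. An $O(n)$-bit index that decides in $O(1)$ time whether $(i,j)$ appears in $T$ can be constructed in $O(M(n))$ time, and also in $\Ot(nh)$ time. Within either bound we can construct an $O(n)$-word index that returns all nodes of an occurrence in $O(i\log n)$ time.
\end{theorem}

\noindent The following property is shown in~\cite{CFL} for strings and in~\cite{GHLW} for trees. We prove it for all connected graphs, since Section~\ref{sec:tw} needs it there.

\begin{lemma}\label{lem:interval}
If $(i,j_1)$ and $(i,j_2)$ appear in a connected graph, then so does $(i,j)$ for all $j_1\le j\le j_2$.
\end{lemma}

\begin{proof}
It suffices to turn a pattern $S$ into any other pattern $S'$ of the same size by exchanging one node at a time, keeping a pattern throughout.

While $S\cap S'=\emptyset$, let $v$ be the first node outside $S$ on a shortest path from $S$ to $S'$. Add $v$, and remove a leaf other than $v$ of a spanning tree of $S\cup\{v\}$. The distance to $S'$ decreases.

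Once the sets meet, let $K$ be a component of $S\cap S'$. If $K\ne S'$, some $v\in S'\setminus K$ is adjacent to $K$, and $v\notin S$ by the maximality of $K$. Extend a spanning tree of $K$ to one of $S$. It has a leaf outside $K$, which we exchange for $v$. This enlarges $K$. \qed
\end{proof}

Call an array a \emph{staircase} if each entry exceeds the previous one by $0$ or $1$. For a connected graph, let $A[i]$ be the maximum of $\bl(S)$ over patterns of size $i$. Then $A$ is a staircase, since we can always add a neighbor to a pattern or remove a leaf of its spanning tree. So $A$ can be stored in $O(n)$ bits and read in $O(1)$ time by rank queries~\cite{Jacobson}. Swapping the colors gives the minima. By Lemma~\ref{lem:interval} the two arrays form the index, and so in all three sections our task is to compute $A$. Conversely, $O(n)$ queries to an index recover $A$.

\subsection{From Trees to Strings}

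Write $(f*g)[k]=\max_{x+y=k}(f[x]+g[y])$. The next lemma is a form of the known connection between strings and convolutions~\cite{CL}.

\begin{lemma}\label{lem:conv}
If $f[0..p]$ and $g[0..q]$ are staircases and $m=p+q$, then $f*g$ can be computed in $O(M(m))$ time.
\end{lemma}

\begin{proof}
Let $F$ and $G$ be the binary strings of increments of $f$ and $g$. Index the string formed by the reverse of $F$, then $m$ ones, then $G$. Consider a window of length $m+k$ that does not cover the middle block. Moving it one step toward the uncovered end of the block gains a one and loses at most one. So some best window covers the block, and it has $m+(f*g)[k]-f[0]-g[0]$ ones. \qed
\end{proof}

\paragraph{\bf Clusters.}
We use a size-balanced variant of top trees~\cite{AHLT}. A \emph{cluster} is a subtree $C$ with at least one edge, together with a set $\partial C$ of at most two of its nodes. The root cluster is $T$, with $\partial T=\emptyset$. A cluster with $m\ge2$ edges is split at a node $v$ into two or three subtrees $C_1,\dots,C_t$. These \emph{children} partition its edges and pairwise share only $v$. We put $\partial C_s=(\partial C\cap C_s)\cup\{v\}$.

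\begin{lemma}\label{lem:split}
The splits can be chosen in $O(m)$ time each so that $|\partial C_s|\le2$ and every grandchild of a cluster with $m$ edges has at most $2m/3$ edges.
\end{lemma}

\begin{proof}
A \emph{branch} at $v$ is a component of $C-v$ together with its edge to $v$. Let $c$ be a centroid of $C$. Each branch at $c$ has at most $\lfloor(m+1)/2\rfloor\le 2m/3$ edges.

If $|\partial C|\le1$, take $v=c$. Form one child from a single branch with at least $m/3$ edges if there is one, and otherwise by collecting branches until it has at least $m/3$ edges. The remaining branches form the other child. Both have at most $2m/3$ edges.

If $\partial C=\{x,y\}$, let $v$ be the node of the $x$--$y$ path closest to $c$. The children are the branch containing $x$ (if $x\ne v$), the branch containing $y$ (if $y\ne v$), and the union of all other branches (if there are any). Each of the first two is contained in a branch at $c$, so it has at most $2m/3$ edges. In particular there are at least two children. The third has boundary $\{v\}$, so the first case applies to it. \qed
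\end{proof}

Thus the hierarchy has depth $O(\log n)$. Moreover, each edge lies in $O(1)$ clusters whose number of edges is in $[s,2s)$, so there are $O(n/s)$ such clusters.

\paragraph{\bf The arrays.}
For $X\subseteq\partial C$, let $A_{C,X}[k]$ be the maximum of $\bl(S)$ over patterns $S$ in $C$ with $|S|=k$ and $X\subseteq S$. It is defined on an interval of sizes. It is a staircase there, because a pattern larger than the path spanned by $X$ has a leaf outside that path. We want $A=A_{T,\emptyset}$. The arrays of a single edge take constant time.

Suppose $C$ is split at $v$, and let $X_s=(X\cap C_s)\cup\{v\}$. A pattern through $v$ is a union of patterns through $v$, one in each child. So the best one of size $k$ that contains $X$ has
\begin{equation}\label{eq:through}
D_{C,X}[k]=(A_{C_1,X_1}*\cdots*A_{C_t,X_t})[k+t-1]-(t-1)\,\bl(\{v\})
\end{equation}
black nodes. A pattern that avoids $v$ lies in one child. Hence, ignoring undefined entries,
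\begin{equation}\label{eq:all}
A_{C,X}[k]=\max\Big\{D_{C,X}[k],\ \max_{s:\,X\subseteq C_s}A_{C_s,X}[k]\Big\}.
\end{equation}
When $t=3$, the intermediate convolution in~\eqref{eq:through} describes, up to shifts, the patterns in $C_1\cup C_2$ that contain $X_1\cup X_2$. It is therefore a staircase too.

By Lemma~\ref{lem:conv}, a cluster with $m$ edges costs $O(M(m))$ time. The total is
\[
\sum_{s=1,2,4,\dots,\ s\le n}O\!\left(\frac ns\,M(s)\right)=O(M(n)).
\]
If only patterns of size at most $i$ matter, we truncate all arrays at $i$, and the same sum gives $O(n\log n+(n/i)M(i))$.

\subsection{Trees of Small Diameter}

An array $f$ is \emph{$\Delta$-near concave} if $\hat f-\Delta\le f\le\hat f$ for some concave $\hat f$. Bringmann and Cassis~\cite{BC} compute the $(\max,+)$-convolution of two $\Delta$-near concave arrays of total length $m$, with $\Delta\ge1$ and polynomially bounded integer entries, in $\Ot(m\Delta)$ time. They apply this to knapsack, where the fractional solution supplies $\hat f$. In a tree a node can only be taken together with its ancestors, and the diameter bounds what this costs.

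\begin{lemma}\label{lem:concave}
Let $Q$ be a pattern in a tree of diameter at most $h$. Let $f[k]$ be the maximum of $\bl(S)$ over patterns $S\supseteq Q$ of size $k$. Then $f$ is $h$-near concave.
\end{lemma}

\begin{proof}
Let $\hat f$ be the least concave majorant of $f$. Fix $k$ between two consecutive vertices $k_1<k_2$ of $\hat f$, and let $\lambda\in[0,1]$ be the slope there. Give each node set $S$ the profit $\pi(S)=\bl(S)-\lambda|S|$. The largest profit of a pattern containing $Q$ is $\pi^*=\hat f(k)-\lambda k$. It is attained by patterns $S_1,S_2$ of sizes $k_1,k_2$.

Both $S^-=S_1\cap S_2$ and $S^+=S_1\cup S_2$ are patterns containing $Q$. Their profits sum to $2\pi^*$, so each has profit $\pi^*$. Also $|S^-|\le k\le|S^+|$.

Orient the tree away from $Q$. Then $S^+\setminus S^-$ is a rooted forest whose downward paths have at most $h$ nodes. Deleting from $S^+$ a node of this forest and all its descendants leaves a pattern containing $Q$. So every such complete subtree has nonnegative profit.

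Now add to $S^-$ the first $k-|S^-|$ nodes of the forest in preorder. The result is a pattern $S\supseteq Q$ of size $k$. The added nodes form one downward path and some disjoint complete subtrees. Each node of the path has profit at least $-1$. Thus $\pi(S)\ge\pi^*-h$, which gives $f[k]\ge\hat f(k)-h$. \qed
\end{proof}

Every array that we convolve in~\eqref{eq:through} is, up to shifts, of the form in Lemma~\ref{lem:concave}, because all the patterns it describes must contain $v$. So a cluster with $m$ edges costs $\Ot(mh)$ time, and the whole construction takes $\Ot(nh)$ time.

\subsection{Reporting an Occurrence}

Keep the hierarchy and all arrays computed above, including the intermediate convolutions, for both colorings. A cluster with $m$ edges has $O(1)$ staircases. They fit in $O(1+m/\log n)$ words with constant-time access. Summing over the $O(n)$ clusters, on $O(\log n)$ levels, gives $O(n)$ words.

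Given a query $(i,j)$ that appears in $T$, descend from the root as long as it appears in some child. Each test takes $O(1)$ time by Lemma~\ref{lem:interval}. If we reach a single edge, we are done. Otherwise we stop at a cluster $C$ in which every occurrence contains the split node $v$. Among the patterns of size $i$ through $v$ in $C$, let $S$ have the fewest black nodes and $S'$ the most. Then $\bl(S)\le j\le\bl(S')$.

We recover $S'$ by tracing $D_{C,\emptyset}[i]$ back through~\eqref{eq:through} and~\eqref{eq:all}. For an entry of size $k$, a maximizing choice is found by scanning $O(k)$ possibilities. An entry of size one stands for a known node and needs no tracing. The other subpatterns traced on one level are edge-disjoint, so each level costs $O(i)$ time. We recover $S$ in the same way from the swapped coloring.

Finally, root $S$ and $S'$ at $v$. Repeatedly remove a deepest remaining node of $S\setminus S'$ and add a shallowest missing node of $S'\setminus S$. The current set stays closed under taking parents, so it is always a pattern of size $i$. Its number of black nodes changes by at most one per step, so at some point it equals $j$. The total time is $O(i\log n)$, and Theorem~\ref{thm:trees} follows.

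\section{Jumbled Indexing on Grammars}\label{sec:grammars}

Let $S$ be a binary string given by a grammar in Chomsky normal form that generates only $S$. The algorithm of~\cite{GHLW} combines pairs of blocks. We avoid pairs by computing, for each variable, a single array that summarizes what precedes all of its occurrences.

\begin{theorem}\label{thm:grammar}
If a binary string of length $n$ is given by a grammar of size $g$, then an $O(n)$-bit index with $O(1)$ query time can be constructed in $O(gn/\log n)$ time.
\end{theorem}

\begin{proof}
Discard unreachable variables, and imagine $n$ zeros in front of $S$. For a variable $W$ and $0\le k\le n$, let $R_W[k]$ be the largest number of ones among the $k$ characters that directly precede an occurrence of $W$ in the parse tree. For the start variable this array is zero.

Every other occurrence is a child of an occurrence of some $W$ with a rule $W\to YZ$. Let $y$ be the string generated by $Y$. The rule contributes the array $R_W$ to $Y$. To $Z$ it contributes the array
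\[
k\mapsto\begin{cases}
\text{the number of ones in the last $k$ characters of $y$}&\text{if }k\le|y|,\\
(\text{the number of ones in }y)+R_W[k-|y|]&\text{if }k>|y|.
\end{cases}
\]
The array of a variable is the entrywise maximum of the contributions to it. We compute these arrays in topological order, beginning at the start variable. Then
\[
A[k]=\max\{a+R_W[k-1]: W\to a\text{ is a rule with }a\in\{0,1\}\}.
\]
The imaginary zeros do no harm, since a window that uses them has no more ones than the prefix of $S$ of length $k$.

All these arrays are staircases that start at $0$, and we store each as its $n$ increment bits. In this form the contribution to $Z$ is the reverse of $y$ followed by the bits of $R_W$, cut to length $n$. The reversed strings of all variables are obtained bottom-up by concatenation, in $O(n/\log n)$ time each.

To take the maximum of two staircases, scan them in blocks of $b=\lceil(\log n)/4\rceil$ bits, and maintain their difference $d$ at the start of the block. If $|d|\ge b$, copy the block of the larger one. Otherwise look up the result in a table indexed by $d$ and the two blocks. The table takes $o(n)$ time to build. So each rule costs $O(n/\log n)$ time. As $g\ge\log_2 n$, the additional $O(n)$ work is within the bound. \qed
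\end{proof}

\section{Jumbled Indexing on Bounded Treewidth Graphs}\label{sec:tw}

We now extend the index from trees to graphs. Queries keep their meaning: $i$ nodes, $j$ of them black.

\begin{theorem}\label{thm:tw}
Let $G$ be a connected graph with $n$ black or white nodes and treewidth $w$. An $O(n)$-bit index with $O(1)$ query time can be constructed in $2^{O(w)}\Ot(n^{3/2})$ expected time, correctly with probability at least $1-1/n$. For every fixed $w$ it can also be constructed in $\Ot(M(n))$ time, deterministically if the string algorithm is deterministic.
\end{theorem}

The usual dynamic program has one state for each partition of a separator, which gives $w^{\Theta(w)}$ states. Cut\&Count~\cite{CutCount} and the rank-based approach~\cite{BCKN} reduce this to $2^{O(w)}$ by linear algebra over $\mathbb F_2$. However, the first relies on cancellations, and the second keeps a different set of partitions for each size. Neither leaves us with a few monotone sequences to convolve. We keep the linear algebra, and find the monotone sequences in the \emph{dimensions} of the spaces spanned by partial solutions.

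\medskip\noindent\textbf{Separators.}
Let $\kappa=2w+2$. Korhonen's algorithm~\cite{Korhonen} finds a tree decomposition with bags of size at most $\kappa$ for any $m$-node graph of treewidth at most $w$, in $2^{O(w)}m$ time. (If $w$ is unknown, we try $w=1,2,\dots$.) We also use the standard fact that for any node set $W$, some bag leaves at most $|W|/2$ nodes of $W$ in each component when it is removed. Such a bag is found by one traversal of the decomposition.

Let $N(U)$ be the set of nodes outside $U$ that have a neighbor in $U$. A \emph{piece} is a connected set $U$ with $|N(U)|\le4\kappa$. The set of all nodes is a piece. The following separation step is standard.

\begin{lemma}\label{lem:sep}
Given a piece $U$, in $2^{O(w)}|U|$ time we can find $Z\subseteq U$ with $|Z|\le2\kappa$ such that each component of $U\setminus Z$ is a piece of size at most $|U|/2$.
\end{lemma}

\begin{proof}
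Let $H$ consist of the nodes $U\cup N(U)$ and the edges incident to $U$. In a decomposition of $H$, take a bag $Z_1$ that halves $U$ and a bag $Z_2$ that halves $N(U)$. Put $Z=(Z_1\cup Z_2)\cap U$. A component $U'$ of $U\setminus Z$ lies in one component of $H-Z_1$, so $|U'|\le|U|/2$. A node of $N(U')$ outside $Z_1\cup Z_2$ belongs to $N(U)$, and lies in the component of $H-Z_2$ that contains $U'$. Hence $|N(U')|\le2\kappa+|N(U)|/2\le4\kappa$. \qed
\end{proof}

\noindent\textbf{Signatures.}
We encode connectivity by counting cuts, as in~\cite{CutCount}. A \emph{marking} assigns $0$, $\Lm$ or $\Rm$ to some nodes. It \emph{violates} an edge if it marks one end $\Lm$ and the other $\Rm$.

Let $B$ and $S$ be disjoint node sets. The \emph{signature} $\chi_B(S)$ is a vector over $\mathbb F_2$ with one coordinate for each of the $3^{|B|}$ markings $\phi$ of $B$. That coordinate is the parity of the number of maps $\psi:S\to\{\Lm,\Rm\}$ for which $\phi\cup\psi$ violates no edge between $S$ and $S\cup B$. Let $\circ$ denote the coordinatewise product. We need four facts, of which the first three just restate the definition.

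\begin{enumerate}
\item[(S1)] If $S_1$ and $S_2$ are disjoint and no edge joins them, then $\chi_B(S_1\cup S_2)=\chi_B(S_1)\circ\chi_B(S_2)$.

\item[(S2)] If $B'\subseteq B$ and $S$ has no neighbor in $B\setminus B'$, then $\chi_B(S)[\phi]=\chi_{B'}(S)[\phi|_{B'}]$.

\item[(S3)] Let $B$ be the disjoint union of $B'$ and $Z$, and let $Y\subseteq Z$. Then
\[
\chi_{B'}(S\cup Y)[\phi]=\sum_\psi\chi_B(S)[\phi\cup\psi].
\]
The sum is over the markings $\psi$ of $Z$ that are nonzero exactly on $Y$ and for which $\phi\cup\psi$ violates no edge between $Y$ and $Y\cup B'$. Thus $\chi_{B'}(S\cup Y)=\Lambda_Y\chi_B(S)$ for a linear map $\Lambda_Y$ that does not depend on $S$.

\item[(S4)] If $Y\ne\emptyset$ in (S3), there is a linear functional $\lambda_Y$, independent of $S$, with $\lambda_Y(\chi_B(S))=1$ if and only if $S\cup Y$ is connected.
\end{enumerate}
For (S4), fix $z\in Y$, take $\phi\equiv0$, and keep only the terms with $\psi(z)=\Lm$. The sum then counts, modulo $2$, the ways to mark each component of $S\cup Y$ with one letter, the component of $z$ getting $\Lm$. With $c$ components there are $2^{c-1}$ ways.

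\medskip\noindent\textbf{Tables.}
Let $U$ be any node set, let $B\supseteq N(U)$ be disjoint from $U$, and put $r=3^{|B|}$. We will always have $|B|\le6\kappa$, so $r=2^{O(w)}$. For $0\le k\le|U|$ and $j\ge0$ define
\[
V(k,j)=\mathrm{span}\{\chi_B(S):S\subseteq U,\ |S|\le k,\ \bl(S)\ge j\}.
\]
For $1\le d\le r$, the \emph{threshold} $t_d(k)$ is the largest $j$ with $\dim V(k,j)\ge d$, or $-\infty$ if there is none. Since $V(k,j)$ grows with $k$, \emph{each $t_d$ is non-decreasing}.

Row $k$ of the \emph{table} of $(U,B)$ stores the thresholds, and vectors $u_1(k),\dots,u_r(k)$ such that
\[
V(k,j)=\mathrm{span}\{u_d(k):t_d(k)\ge j\}\qquad\text{for all }j\ge0.
\]
We put $u_d(k)=0$ when $t_d(k)=-\infty$. A list of weighted vectors \emph{generates} row $k$ if, for every $j$, those of weight at least $j$ span $V(k,j)$. To obtain the row from such a list, scan it by decreasing weight and keep each vector that is independent of those kept before.

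\medskip\noindent\textbf{Merging tables.}
The main step is to combine two tables. It uses the following counting lemma. The proof, by a random prime and a refinement of segments, follows Chi et al.~\cite{CDXZ}. We include it because we need weighted counts on an arbitrary target sequence.

\begin{lemma}\label{lem:count}
Let $a,b:\{0,\dots,m\}\to\{0,\dots,m\}$ be non-decreasing. Let $\alpha,\beta:\{0,\dots,m\}\to\{0,1\}$ and $c:\{0,\dots,2m\}\to\{0,\dots,4m\}$ be arbitrary. In $\Ot(m^{3/2})$ expected time we can compute, for all $k$,
\[
\sum_{\substack{x+y=k\\ a(x)+b(y)=c(k)}}\alpha(x)\beta(y).
\]
\end{lemma}

\begin{proof}
We may assume that $m$ exceeds a constant. Let $\Delta(k,x)=a(x)+b(k-x)-c(k)$, and choose a uniformly random prime $p\in[\sqrt m,2\sqrt m]$. Multiply
\[
\sum_x\alpha(x)\,\xi^x\eta^{a(x)\bmod p}\qquad\text{and}\qquad\sum_y\beta(y)\,\xi^y\eta^{b(y)\bmod p}
\]
by FFT, in $\Ot(mp)$ time. This gives, for each $k$, the sum over all $x$ with $p\mid\Delta(k,x)$. It remains to list the \emph{false} pairs $(k,x)$, for which $\Delta(k,x)$ is a nonzero multiple of $p$, and to subtract their terms.

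Let $L$ be minimal with $2^L>m$. For $0\le\ell\le L$, an \emph{$\ell$-segment} of $k$ is a maximal interval of admissible $x$ on which
\[
\lfloor x/2^\ell\rfloor,\qquad\lfloor a(x)/2^\ell\rfloor,\qquad\lfloor b(k-x)/2^\ell\rfloor
\]
are all constant. These three functions are monotone. So each $k$ has $O(m/2^\ell)$ $\ell$-segments, and each $(\ell+1)$-segment consists of at most four $\ell$-segments, which we can find by binary search. Each $k$ has one $L$-segment, and the $0$-segments are single points.

On an $\ell$-segment, $\Delta$ takes values in $[\delta,\delta+2^{\ell+1})$, where $\delta=2^\ell(\lfloor a(x)/2^\ell\rfloor+\lfloor b(k-x)/2^\ell\rfloor)-c(k)$. Call the segment \emph{live} if this range contains a nonzero multiple of $p$. We start from the $L$-segments and refine only live ones. Every segment that contains a false pair is live, so all false pairs are reached.

A nonzero integer of absolute value $O(m)$ has $O(1)$ prime divisors that are at least $\sqrt m$, and $p$ is chosen from $\Omega(\sqrt m/\log m)$ primes. So an $\ell$-segment is live with probability $O(2^\ell\log m/\sqrt m)$. There are $O(m^2/2^\ell)$ $\ell$-segments in all. Hence each of the $L+1$ levels has $O(m^{3/2}\log m)$ live segments in expectation. \qed
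\end{proof}

\begin{lemma}\label{lem:merge}
Let $U_1,U_2$ be disjoint sets of at most $m$ nodes each, with no edge between them. From the tables of $(U_1,B)$ and $(U_2,B)$ we can compute the table of $(U_1\cup U_2,B)$ in $r^{O(1)}\Ot(m^{3/2})$ expected time, with error probability at most $n^{-3}$.
\end{lemma}

\begin{proof}
Write $t_d,u_d$ for the first table and $t'_e,u'_e$ for the second. A \emph{generator} for $k$ is a tuple $(x,y,d,e)$ with $x+y=k$ and with $t_d(x)$ and $t'_e(y)$ finite. Its vector is $u_d(x)\circ u'_e(y)$, and its weight is $t_d(x)+t'_e(y)$.

These weighted vectors generate row $k$. Indeed, by (S1) and bilinearity, a generator of weight $j$ has its vector in $V(k,j)$. Conversely, let $S_1\subseteq U_1$ and $S_2\subseteq U_2$ have total size at most $k$. Choose rows $x\ge|S_1|$ and $y\ge|S_2|$ with $x+y=k$, and expand $\chi_B(S_1)$ and $\chi_B(S_2)$ in these rows. This writes $\chi_B(S_1\cup S_2)$ as a sum of vectors of generators of weight at least $\bl(S_1\cup S_2)$.

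There are too many generators to list, so we determine the thresholds one bit at a time. The \emph{$\ell$-weight} of a generator is
\[
\omega_\ell=\lfloor t_d(x)/2^\ell\rfloor+\lfloor t'_e(y)/2^\ell\rfloor.
\]
Let $W_\ell(k,j)$ be spanned by the generators for $k$ with $\omega_\ell\ge j$, and let $E_\ell(k,j)$ be spanned by those with $\omega_\ell=j$. Define the thresholds $\tau_{\ell,s}(k)$ of $W_\ell$, for $1\le s\le r$, as for $V$. We have $W_0=V$. We compute the rows of $W_\ell$ for $\ell=L,\dots,0$, where $L$ is minimal with $2^L>m$.

\emph{Candidates.} All $L$-weights are zero. For $\ell<L$ we have $2\omega_{\ell+1}\le\omega_\ell\le2\omega_{\ell+1}+2$, and therefore
\[
W_{\ell+1}(k,j)\subseteq W_\ell(k,2j),\qquad W_\ell(k,2j+3)\subseteq W_{\ell+1}(k,j+1).
\]
It follows that
\[
2\tau_{\ell+1,s}(k)\le\tau_{\ell,s}(k)\le2\tau_{\ell+1,s}(k)+2.
\]
So on each level we know, for every $k$, a list $c_1(k),\dots,c_{3r}(k)$ of \emph{candidates} in $\{0,\dots,4m\}$ that includes all finite thresholds. Short lists are padded with zeros.

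We always have $W_\ell(k,j)=E_\ell(k,j)+W_\ell(k,j+1)$. If $j$ is not a threshold, then $W_\ell(k,j)=W_\ell(k,j+1)$. Hence $W_\ell(k,j)$ is the sum of the spaces $E_\ell(k,c_q(k))$ with $c_q(k)\ge j$. It suffices to find spanning sets of these spaces.

\emph{Sampling.} Fix $q,d,e$, and draw independent uniform bits $\rho_x$. For each coordinate $\phi$, apply Lemma~\ref{lem:count} with $c=c_q$ and
\[
a(x)=\lfloor t_d(x)/2^\ell\rfloor,\quad b(y)=\lfloor t'_e(y)/2^\ell\rfloor,\quad
\alpha(x)=\rho_x\,u_d(x)[\phi],\quad\beta(y)=u'_e(y)[\phi].
\]
Where a threshold is $-\infty$, we let $a$ or $b$ be $0$. Beyond the last row of a table, we repeat the last value of $a$ or $b$ and let $\alpha$ or $\beta$ be $0$. Then $a$ and $b$ are non-decreasing, as the lemma requires.

Reduce the results modulo $2$. For each $k$ we obtain the vector $\sum\rho_x\,u_d(x)\circ u'_e(y)$, summed over the generators $(x,y,d,e)$ for $k$ of $\ell$-weight $c_q(k)$. These generators have distinct values of $x$, so the vector is uniformly distributed in their span. By a union bound over hyperplanes, $R$ independent repetitions fail to span it with probability at most $2^{r-R}$. Taking all $d$ and $e$ then gives a spanning set of $E_\ell(k,c_q(k))$.

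With $R=O(r+\log n)$, a union bound over $\ell,q,d,e,k$ gives error probability at most $n^{-3}$. We call Lemma~\ref{lem:count} $O(r^4RL)$ times, and the Gaussian eliminations take $r^{O(1)}\Ot(m)$ time. If a resulting threshold sequence is not monotone, an error has occurred and we abort. \qed
\end{proof}

\noindent\textbf{The algorithm.}
We initialize $A$ to zero. Starting from the set of all nodes, we recursively compute the table of $(U,N(U))$ for a piece $U$ as follows.

\begin{enumerate}
\item Find $Z$ by Lemma~\ref{lem:sep}, put $B=N(U)\cup Z$, and recurse on the components $U_1,\dots,U_t$ of $U\setminus Z$.

\item Convert each table of $(U_s,N(U_s))$ to a table of $(U_s,B)$ by the linear map in (S2). Merge these along a balanced binary tree by Lemma~\ref{lem:merge}. This gives the table $t_d,u_d$ of $(U\setminus Z,B)$. If $t=0$, this table describes only the empty set.

\item For every nonempty $Y\subseteq Z$ and all $k,d$ with $\lambda_Y(u_d(k))=1$, raise $A[k+|Y|]$ to at least $t_d(k)+\bl(Y)$.

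\item Compute the table of $(U,N(U))$. By (S3), its row $k$ is generated by the vectors $\Lambda_Yu_d(k_Y)$ with weights $t_d(k_Y)+\bl(Y)$. Here $Y$ ranges over the subsets of $Z$ with $|Y|\le k$, and $k_Y=\min\{k-|Y|,|U\setminus Z|\}$.
\end{enumerate}

Every update in step 3 is valid. If $\lambda_Y(u_d(k))=1$, then $\lambda_Y$ is nonzero on one of the signatures that span $V(k,t_d(k))$. By (S4), some pattern has at most $k+|Y|$ nodes and at least $t_d(k)+\bl(Y)$ black nodes. As $G$ is connected, it extends to a pattern with exactly $k+|Y|$ nodes.

Conversely, consider any pattern $P$. If $P$ lies in a piece and avoids its set $Z$, then it lies in one of the next pieces. So some piece $U\supseteq P$ has $Y=P\cap Z\ne\emptyset$. Let $S=P\setminus Z$ and $k=|S|$. Then $\lambda_Y(\chi_B(S))=1$, so some $u_d(k)$ with $t_d(k)\ge\bl(S)$ has $\lambda_Y(u_d(k))=1$. Step 3 therefore ensures that $A[|P|]\ge\bl(P)$. Thus $A$ is computed correctly.

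The recursion and the merge trees have depth $O(\log n)$, and the sets on one level are disjoint. So the expected time is $2^{O(w)}\Ot(n^{3/2})$. There are fewer than $n$ merges for each of the two colorings, which gives the stated error probability.

\medskip\noindent\textbf{Fixed treewidth.}
When $r$ is a constant, Lemma~\ref{lem:merge} can be replaced by calls to the string algorithm. For each nonzero $u\in\mathbb F_2^r$, let $f_u[x]$ be the largest $j$ with $u\in V(x,j)$ in the first table. Define $f'_u$ likewise from the second. Row $k$ of the merged table is generated by the vectors $u\circ u'$ with weights $(f_u*f'_{u'})[k]$. After deleting a prefix of entries $-\infty$, each of these arrays is non-decreasing with values in $\{0,\dots,m\}$.

Two such arrays $f,f'$ can be convolved in $O(M(m))$ time, as in~\cite{CL}. Encode $f$ as $f[0]$ ones followed, for $x=1,2,\dots$, by a zero and $f[x]-f[x-1]$ ones. Then $f[x]$ is the largest number of ones in a prefix with at most $x$ zeros. Encode $f'$ in the same way. Lemma~\ref{lem:conv} gives, for each $s$, the largest number $F[s]$ of ones in two prefixes of total length $s$. Then $(f*f')[k]=\max\{F[s]:s-F[s]\le k\}$. The whole construction now takes $\Ot(M(n))$ time, which completes the proof of Theorem~\ref{thm:tw}.

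\medskip\noindent\textbf{Dependence on the treewidth.}
Let $H$ be a graph with $\nu$ vertices and $\mu\ge1$ edges. Make a white node for each vertex, and for each edge a black node adjacent to its two ends. Add one more black node adjacent to all white nodes. The resulting graph has treewidth at most $\nu$. The query $(\mu+1+s,\mu+1)$ appears in it exactly when $H$ has a vertex cover of size $s$. So a $2^{o(w)}n^{O(1)}$-time algorithm, even for a single query, would contradict ETH~\cite{IPZ} (its randomized version, for a randomized algorithm).

\section{Conclusions and Open Problems}

We have shown that trees can be indexed as fast as strings up to a constant factor, and graphs of fixed treewidth up to polylogarithmic factors. For treewidth $w$ we obtained $2^{O(w)}\Ot(n^{3/2})$ time. We went below the exponent $3/2$ for trees of diameter at most $n^{1/2-\varepsilon}$ and for grammars of size at most $n^{1/2-\varepsilon}$.

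Two problems remain. (1) The statement one would most like is an $O(n^{3/2-\varepsilon})$ construction for \emph{all} trees. We have neither proved nor disproved it. By Theorems~\ref{thm:trees} and~\ref{thm:tw} it is equivalent to the same statement for strings, and to the same statement for any fixed treewidth. Fischer, Jin and Xu~\cite{FJX} prove a conditional $n^{3/2-o(1)}$ lower bound for convolutions in which only one sequence is bounded and monotone. Their bound assumes that $(\min,+)$-convolution needs quadratic time, which Alman and Vassilevska Williams~\cite{AV} have refuted. We do not see how to use the new algorithms for strings. (2) The question of~\cite{GHLW} whether a single query on a tree can be answered in nearly linear time, which is also raised for tree sparsity in~\cite{BHSS}, now has a positive answer for polylogarithmic diameter. It is open in general.

\end{document}
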